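# Hitting times for strong connectivity and Hamiltonicity in random k-nearest-neighbour graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Join each point of a Poisson process in a square to its $k$ nearest neighbours, and let $k$ increase. We prove that, with high probability, the directed graph becomes strongly connected, and acquires a directed Hamilton cycle, exactly when its last vertex of in-degree zero disappears. This proves a conjecture of Balister, Bollobás, Sarkar and Walters in hitting-time form. We also prove that the undirected graph becomes Hamiltonian exactly when it becomes 2-connected, which settles a problem of Balogh, Bollobás, Krivelevich, Müller and Walters.

## 1. Introduction

Let $P$ be a Poisson process of intensity one in a square of area $n$. The digraph $D_k$ has an arc from each point of $P$ to each of its $k$ nearest neighbours, and $G_k$ is the underlying undirected graph. A *source* is a vertex of in-degree zero. We write whp for "with probability tending to 1 as $n\to\infty$".

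### Known results

Balister, Bollobás, Sarkar and Walters [2] placed the connectivity threshold of $G_k$ between $0.3043\log n$ and $0.5139\log n$. They placed the strong connectivity threshold of $D_k$ between $0.7209\log n$ and $0.9967\log n$. The two upper constants were improved to $0.4125$ by Walters [9] and to $0.9684$ by Ball [4].

Two conjectures from [2], on the existence of a critical constant for $G_k$ and on the sharpness of its transition, were proved in [3] and [7]. A further conjecture from [2] is that the threshold constant for strong connectivity of $D_k$ equals the one for the disappearance of sources. To my knowledge it has remained open.

Balogh, Bollobás, Krivelevich, Müller and Walters [5] proved that if $G_k$ is whp $5\cdot10^7$-connected, then it is whp Hamiltonian. They left open whether 2-connectivity suffices. I know of no improvement, and of no corresponding result for directed Hamilton cycles.

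### New results

**Theorem 1.** *Whp, the following are equivalent for every $k\ge1$ simultaneously:*

1. *$D_k$ has no source;*
2. *$D_k$ is strongly connected;*
3. *$D_k$ has a directed Hamilton cycle.*

*Moreover, if $\mu_k$ is the expected number of sources, each of these events has probability $e^{-\mu_k}+o(1)$, uniformly in $k$.*

**Theorem 2.** *Whp, for every $k\ge1$ simultaneously, $G_k$ has a Hamilton cycle if and only if it is 2-connected.*

We do not determine the numerical values of the thresholds.

### Method

We follow the scheme Penrose [8] used for soft random geometric graphs. A sea of locally good squares confines all obstructions to small regions. Each local obstruction is then shown to be negligible *relative to the simplest one*, with separate arguments for very small and moderately small diameters. The threshold never has to be located.

In [8] the comparison rests on an explicit formula for the probability of isolation. No such formula is available here, so we compare probabilities by modifying configurations. For very small sets we insert one point at a time (Section 3). For moderately small sets we delete all but one of their points and fill in part of the surrounding empty region. An inequality about ellipses shows that this gains more than it costs (Section 4).

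We also use the discretisation into configurations from [3], area estimates in the style of [2, 9], an empty-region argument of Falgas-Ravry [6], and the stitching together of cliques as in [5].

## 2. Preliminaries

Put $L=\lfloor\sqrt{n/\log n}\rfloor$ and $\lambda=n/L^2\sim\log n$. Rescale so that $P$ has intensity $\lambda$ in $\Gamma=[0,L]^2$. Until Section 5.4 we assume
$$0.3\lambda\le k\le\lambda .$$
Constants do not depend on $n$ or $k$, and $n$ is large.

Let $B(z,t)$ denote a closed disc. For a locally finite set $Z$, let $r_Z(z)$ be the least $t$ with $|Z\cap B(z,t)|\ge k+1$, or $\infty$ if there is none. This function is 1-Lipschitz in $z$ and does not increase when points are added to $Z$. The nearest-neighbour digraph on $Z$ has an arc $x\to y$ when $0<|x-y|\le r_Z(x)$.

A vertex set is *in-closed* if no arc enters it from outside, and *out-closed* if no arc leaves it.

Tile the plane with mirror images of $\Gamma$, and let $\varphi:\mathbb R^2\to\Gamma$ be the folding map. Put $\Pi=\varphi^{-1}(P)$ and $r=r_\Pi$. Since $\varphi$ is 1-Lipschitz and $r(x)\le r_P(\varphi x)$,
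$$x\to y\text{ in }\Pi\quad\Longrightarrow\quad \varphi x\to\varphi y\text{ in }P\ \text{ or }\ \varphi x=\varphi y. \tag{1}$$

**Lemma 3.** *There are constants $0<\rho<1<R$ such that, with probability $1-O(n^{-3})$:*

**(R1)** *every disc of radius $\rho$ contains at most $0.1\lambda$ points of $\Pi$, and every disc of radius $R$ centred in $\Gamma$ contains at least $2\lambda$ points of $P$.*

*For each $\eta>0$ there is $\omega(\eta)>0$ such that whp:*

**(R2)** *every annulus of width at most $\omega(\eta)$ and outer radius at most $R$ contains at most $\eta\lambda/10$ points of $\Pi$.*

*Proof.* Each set in question meets at most four copies of $\Gamma$. Rounding centres and radii to a fine grid reduces each assertion to $O(n)$ Poisson tail bounds. We have
$$\mathbb P(\mathrm{Po}(a\lambda)\ge b\lambda)\le(ea/b)^{b\lambda}\le n^{-4}$$
when $a$ is small in terms of $b$. Also $\mathbb P(\mathrm{Po}(a\lambda)<2\lambda)\le n^{-4}$ when $a$ is large. ∎

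Under (R1), in both $P$ and $\Pi$, all arcs have length at most $R$, and points within distance $\rho$ are joined in both directions.

Fix $\delta\le\rho/3$ with $1/\delta$ an integer, and divide $\Gamma$ into square *tiles* of side $\delta$. Under (R1), two tiles sharing a side span a complete digraph.

## 3. Very small in-closed sets

Call $y$ *uncovered* by a finite set $Z$ if $|x-y|>r_Z(x)$ for all $x\in Z$. A finite set $K$ disjoint from $Z$ is in-closed in $Z\cup K$ exactly when all its points are uncovered by $Z$.

Let $q(y)$ be the probability that $y$ is uncovered by $P$. The Mecke formula gives $\mu_k=\lambda\int_\Gamma q$.

**Lemma 4.** *There is $c>0$ with the following property. If $a,b\in\Gamma$, $0<|a-b|\le5R$, and $a$ is at least $10R$ from the corners, then*
$$\mathbb P(a,b\text{ are uncovered by }P)\le 2e^{-c\lambda\min(|a-b|,\rho)}\bigl(q(a)+q(b)\bigr)+O(n^{-3}).$$

*Proof.* At most one side of $\Gamma$ is within $R$ of $\{a,b\}$. If there is one, relabel so that $b$ is at least as far from it as $a$. Then $\Gamma$ contains a sector $\Sigma$ with apex $b$, radius $R$ and angle $\pi/3$, one of whose edges points in the direction $b-a$. For $x\in\Sigma$,
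$$|x-a|\ge|x-b|+|a-b|/2. \tag{2}$$

Put $s_0=\min(|a-b|,\rho)/2$ and $\Delta=8/(\rho\lambda)$. Let $A_s$ be the event that $a$ is uncovered and $r_P(x)-|x-b|<s$ for every $x\in P$. We must bound $\mathbb P(A_0)$.

Suppose $0\le s\le s_0-\Delta$. Let $r^+(x)$ be the distance from $x$ to its $k$th nearest point of $P$, which is the radius $x$ would have if inserted. Define
$$V=\{x\in\Sigma:\ s\le r^+(x)-|x-b|<s+\Delta\}.$$
Assume (R1). Along each ray of $\Sigma$, the function $r^+(x)-|x-b|$ is 2-Lipschitz. It is at least $\rho/2$ at distance $\rho/2$ from $b$, and at most $0$ at distance $R$. Therefore
$$\operatorname{area}V\ge\frac\pi3\cdot\frac\rho2\cdot\frac\Delta2\ge\frac2\lambda .$$

Suppose $A_s$ holds, and insert a point $x\in V$. No old radius increases, and $x$ does not cover $a$, by (2). So the new configuration lies in $A_{s+\Delta}$. Moreover, $x$ is its *only* point whose radius exceeds its distance to $b$ by at least $s$. The Mecke formula therefore gives
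$$\mathbb P(A_{s+\Delta})\ge\lambda\,\mathbb E[\mathbf 1_{A_s}\operatorname{area}V]\ge2\,\mathbb P(A_s)-O(n^{-3}).$$
Iterating $j=\lfloor s_0/\Delta\rfloor$ times yields $\mathbb P(A_0)\le2^{-j}q(a)+O(n^{-3})$. ∎

Put $\rho_0=\min\{\rho,\ 1/2,\ c/(2\pi)\}$.

**Lemma 5.**

(a) *$\mathbb P(D_k\text{ has no source})=e^{-\mu_k}+o(1)$, uniformly in $k$.*

(b) *Whp, for every $k$ such that $D_k$ has no source, $D_k$ has no nonempty in-closed set of diameter at most $\rho_0$ lying at least $10R$ from the corners.*

*Proof.* (a) For a tile $Q$, let $E_Q$ be the event that some vertex in $Q$ receives no arc of length at most $R$. This event depends only on the points within $2R$ of $Q$. Put $X=\sum_Q\mathbf 1_{E_Q}$.

Under (R1), $E_Q$ forces $Q$ to contain exactly one point, and $X$ is the number of sources. Hence $\mathbb P(E_Q)\le n^{-c'}$ for a constant $c'>0$. Using Cauchy–Schwarz on the failure of (R1), we also get $\mathbb EX=\mu_k+o(1)$.

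The Chen–Stein bound [1, Theorem 1] gives
$$|\mathbb P(X=0)-e^{-\mathbb EX}|\le\frac{b_1+b_2}{\max(1,\mathbb EX)}.$$
Here $b_1$ sums $\mathbb P(E_Q)\mathbb P(E_{Q'})$ over pairs of tiles at distance at most $4R$, and $b_2$ sums $\mathbb P(E_Q\cap E_{Q'})$ over such pairs with $Q\ne Q'$.

Clearly $b_1=O(n^{-c'}\mathbb EX)$. The $O(1)$ pairs near corners contribute $o(1)$ to $b_2$. Two sources form an in-closed set, so the Mecke formula and Lemma 4 bound the remaining contribution by
$$O(\mu_k)\,\lambda\int_{|z|\le5R}e^{-c\lambda\min(|z|,\rho)}\,dz+o(1)=O(\mu_k/\lambda)+o(1).$$
This proves (a).

(b) Count the sets in question that have at least two points, by first choosing a diametral pair $a,b$. The other points lie in $B(a,|a-b|)$. By the Mecke formula, the expected number of sets is at most
$$\lambda^2\iint_{|a-b|\le\rho_0}e^{\pi\lambda|a-b|^2}\,\mathbb P(a,b\text{ are uncovered})\,da\,db,$$
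where $a$ is at least $10R$ from the corners. By Lemma 4 and the choice of $\rho_0$, this is $O(\mu_k/\lambda)+o(1)$.

Let $k_1$ be the least $k$ in our range with $\mu_k\le\sqrt\lambda$. Whp there is no such set at $k_1$, and hence none at any larger $k$. By (a) and monotonicity, whp there is a source at every smaller $k$ in the range. If $k_1$ does not exist, whp there is a source throughout the range. ∎

## 4. Comparing local obstructions

**Proposition 6.** *Fix a constant $C$. Whp, the following hold for every $k$ and every $S\subset P$ with $|S|\le C$.*

(a) *If $D_k-S$ has a nonempty out-closed set of diameter at most $C$, then $D_k$ has a source.*

(b) *If $D_k-S$ has an in-closed set with diameter in $[\rho_0,C]$, then $D_k$ has a source.*

(c) *If $G_k-S$ has two distinct components whose union has diameter at most $C$, then $G_k$ is disconnected.*

The source or disconnection that we find may be far from the given set. The idea is that if one local configuration occurs, then any much more likely configuration also occurs somewhere.

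### 4.1 Set-up

We assume (R1), and first remove the boundary. Let $K$ be the set in the hypothesis; in (c) it is the union of the two components. Let $\Gamma^*$ be the rectangle made of one, two or four copies of $\Gamma$, obtained by reflecting in the sides within distance $R$ of $K$. Replace $K$, $S$ and the two components by their $\varphi$-preimages in $\Gamma^*$.

The new $K$ is more than $R$ from $\partial\Gamma^*$. By (1), the closure properties now hold in the digraph on $\Pi$ with the vertices of $S$ deleted. Also $|S|\le4C$, and the diameter of $K$ has not decreased and is at most $3(C+R)$.

A *window* is a square with integer corners and side $w=\lceil3C+13R\rceil+1$. Choose a window $W$ containing the $5R$-neighbourhood of $K$. Define positive constants by
$$5\xi=\min_{s,t\in[\rho/2,R]}\Bigl(\sqrt{s^2+t^2}-\max(s,t)\Bigr),\qquad \sigma=\min\Bigl\{10^{-4},\ \xi^2,\ \frac{\rho\rho_0}{100}\Bigr\},\qquad \eta=\frac{\sigma}{10w^2}.$$
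We assume (R2) for this $\eta$.

Divide the plane into *pixels* of side $\theta$, where $1/\theta$ is a sufficiently large integer constant. Put $\zeta=2\theta$, which exceeds the diameter of a pixel. We require $5\zeta\le\omega(\eta)$. Constants implicit in $O(\theta)$ do not depend on $\theta$.

Put $\nu=\lambda\theta^2$ and $h(x)=x\log(x/\nu)-x+\nu\ge0$, with $h(0)=\nu$. The *cost* of a finite set $Z$ in a window is
$$I(Z)=\lambda^{-1}\sum_p h(|Z\cap p|),$$
where the sum is over the pixels $p$ of the window. An empty pixel costs its area, and a pixel with $\lfloor\nu\rfloor$ points costs $o(1)$. By convexity,
$$h(x)\ge\tau x-\nu(e^\tau-1)\qquad(\tau\ge0). \tag{3}$$
In particular $|Z|\le\lambda(I(Z)+2w^2)$.

**Lemma 7.** *Whp:*

(i) *the restriction of $\Pi$ to every window has cost at most $1+\sigma/2$;*

(ii) *every array of pixel counts of cost at most $1-\sigma/2$ is realised by $P$ in some window inside $\Gamma$.*

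*Proof.* Whp no pixel has more than $\lambda^2$ points. There are $\lambda^{O(1)}$ arrays with entries at most $\lambda^2$. By Stirling's formula, such an array of cost $I$ occurs in a given window of $\Gamma$ with probability $\exp(-\lambda I+O(\log\lambda))$.

The square $\Gamma$ contains at most $n$ windows, of which $O(\sqrt n)$ touch a side and four contain a corner. By a union bound, whp windows of these three kinds have costs at most $1+\sigma/8$, $1/2+\sigma/8$ and $\sigma/8$ respectively. The map $\varphi$ sends an arbitrary window into one of these three kinds, at most one-to-one, two-to-one or four-to-one respectively. This gives (i).

For (ii), take $n^{1-o(1)}$ disjoint windows. Each realises a given array of cost at most $1-\sigma/2$ independently, with probability at least $n^{-1+\sigma/2-o(1)}$. Take a union bound over arrays. ∎

We assume these conclusions. The rest of the section is deterministic.

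Put $Z_*=(\Pi\setminus S)\cap W$. Adding or deleting $O(1)$ points changes a bounded cost by $o(1)$, so $I(Z_*)\le1+\sigma$.

Put $k'=(1-\eta/2)k$. Suppose $M$ and $\Lambda$ are unions of pixels of $W$, where $M$ contains no point of $Z_*$ and $\Lambda$ contains at least $k'$. Then (3) gives
$$1+\sigma\ \ge\ \tau k'/\lambda+\operatorname{area}M-(e^\tau-1)\operatorname{area}\Lambda\qquad(\tau\ge0). \tag{4}$$

For finite $Z$, define the 1-Lipschitz function
$$f_Z(z)=5\zeta+\min\{t:|Z\cap B(z,t)|\ge k'\}.$$
By (R2), and since $k+1-\eta\lambda/10-|S|\ge k'$,
$$f_Z(z)\le r(z)\quad\text{whenever }Z\supseteq(\Pi\setminus S)\cap B(z,r(z)). \tag{5}$$

**Lemma 8.** *Let $Z\subset W$ have $I(Z)\le1-\sigma$. Then some translate $P'$ of $P$ has exactly $\lfloor(1+\eta)|Z\cap p|\rfloor$ points in each pixel $p$ of $W$, and satisfies $r_{P'}\le f_Z-4\zeta$ everywhere.*

*Suppose also that $a\in Z$ is alone in its pixel, and that $f_Z(x)\le|x-a|$ holds for every $x\notin W$ and at some location $x$ in every other occupied pixel. Then $D_k$ has a source.*

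*Proof.* We have $h((1+\eta)x)\le(1+\eta)h(x)+2\eta x$. The enlarged array therefore has cost at most
$$1-\sigma+\eta(3+4w^2)+o(1)\le1-\sigma/2,$$
and Lemma 7(ii) supplies $P'$.

If $B(z,t)$ contains at least $k'$ points of $Z$, then $B(z,t+\zeta)$ contains at least $(1+\eta)k'-O(1)\ge k+1$ points of $P'$. This proves the bound on $r_{P'}$.

For the last assertion, let $a'$ be the unique point of $P'$ in the pixel of $a$. Any other $v\in P'$ is within $\zeta$ of some $x$ with $f_Z(x)\le|x-a|$. Hence $r_{P'}(v)\le|x-a|-3\zeta<|v-a'|$, so $a'$ is a source. ∎

### 4.2 Sources exist when $k\le0.705\lambda$

If $|x-a|=t$, the lune $B(x,t)\setminus B(a,t)$ has area $\kappa\pi t^2$, where
$$\kappa=\frac13+\frac{\sqrt3}{2\pi}=0.60899\ldots$$
Choose $t$ with $\pi t^2=0.8685$, and construct $Z$ as follows. Put one point $a$ near the centre of $W$, and no other point in the pixels meeting $B(a,t)$. Put $\lfloor4\nu/3\rfloor$ points in each other pixel meeting $B(a,2t)$, and $\lfloor\nu\rfloor$ points in each remaining pixel. Then
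$$I(Z)=0.8685\cdot4\log(4/3)+O(\theta)+o(1)<0.9995 .$$

We have $\frac43\kappa\cdot0.8685>0.7052$. So if $k\le0.705\lambda$, then $f_Z(x)\le t$ whenever $|x-a|=t$. By the Lipschitz property, $f_Z(x)\le|x-a|$ whenever $|x-a|\ge t$. Lemma 8 now gives a source.

In proving (a) and (b), we may therefore assume $k>0.705\lambda$.

### 4.3 Proof of Proposition 6(a)

This is a four-sided version of the hexagon argument of [2]. Let $T$ be the smallest axis-parallel rectangle containing $K$. Choose $x_i\in K$ on its $i$th side, and put $T_i=T\cap B(x_i,r(x_i))$ for $i=1,\dots,4$.

Since $K$ is out-closed, each $T_i$ contains at least $k'$ points of $Z_*$. The reflection of $T_i$ in the $i$th side lies in $B(x_i,r(x_i))$, so its interior contains no point of $Z_*$. These four reflections are convex and have disjoint interiors.

Let $\Lambda$ consist of the pixels meeting the $T_i$ of smallest area, and let $M$ consist of the pixels interior to the four reflections. Then $\operatorname{area}M\ge4\operatorname{area}\Lambda-O(\theta)$. Taking $\tau=\log5$ in (4) gives
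$$1+\sigma\ge(k'/\lambda)\log5-O(\theta)>1.1,$$
a contradiction. ∎

### 4.4 Proof of Proposition 6(b)

Put $Z_0=Z_*\setminus K$ and $f=f_{Z_0}$. We claim that
$$f(x)\le\operatorname{dist}(x,K)\quad\text{if }x\in Z_0\text{ or }\operatorname{dist}(x,K)\ge2R. \tag{6}$$
Suppose first that $x\in Z_0$ is within $2R$ of $K$, or that $x$ is any point at distance exactly $2R$ from $K$. Then $B(x,r(x))$ lies in $W$ and misses $K$, so (5) applies. For more distant $x$, use the Lipschitz property along a shortest segment to $K$. This proves (6).

Define
$$t=\min\{|x-y|:\ y\in K,\ x\in\mathbb R^2,\ f(x)\le|x-y|\}.$$
By (R1) and (6), $\rho\le t\le2R$, and every point of $Z_0$ is at least $t$ from $K$.

Let $a,b$ be a diametral pair of $K$, and write $|a-b|=2\varepsilon t$. Let $\widehat K$ be the union of the pixels meeting $K$, and let $A$ be its area.

**Step 1: $K$ has small area.** Take $x,y$ attaining the minimum that defines $t$. The disc $B(x,t)$ contains at least $k'$ points of $Z_0$, all at distance at least $t$ from $y$. They therefore lie in a union of pixels $\Lambda$ of area $\kappa\pi t^2+O(\theta)$.

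Let $M$ consist of the pixels that miss $K$ and lie entirely at distance less than $t$ from $K$. It contains no point of $Z_*$. With $t'=t-3\zeta$, it contains $(\widehat K+B(0,t'))\setminus\widehat K$.

Apply (4) with $\tau=1.42$. Since $1.42k'/\lambda>1+\sigma$ and $(e^{1.42}-1)\kappa<1.911$, we obtain
$$\operatorname{area}M\le1.92\,\pi t'^2. \tag{7}$$
The Brunn–Minkowski inequality gives $\operatorname{area}M\ge\pi t'^2+2t'\sqrt{\pi A}$. Hence $A\le\pi(0.46t)^2$. Together with the isodiametric inequality, this gives
$$A\le\pi t^2\min(\varepsilon,0.46)^2+O(\theta). \tag{8}$$

We also have
$$\operatorname{area}M\ge\operatorname{area}\bigl(B(a,t')\cup B(b,t')\bigr).$$
To see this, slice by lines perpendicular to $ab$. Each line meets the union of the two discs in length at most $2t'$. A line meeting $\widehat K$ meets $M$ in length at least $2t'$. On a line missing $\widehat K$, the whole section of the two discs lies in $M$.

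Write $\operatorname{seg}(u)=\arccos u-u\sqrt{1-u^2}$. Two unit discs with centres $2u\le2$ apart have a union of area $2\pi-2\operatorname{seg}(u)$. Since $\operatorname{seg}(0.84)<0.118<0.04\pi$, inequality (7) forces $\varepsilon<0.84$.

**Step 2: keeping only $a$ frees a larger area.** Define
$$F=\{x:\ |x-b|+2\zeta<f(x)\le|x-a|\}.$$
For a unit vector $u$, let $t_u$ be the least $s\ge0$ with $f(a+su)\le s$. It exists by (6). Moreover $t_u\ge t$ and $f(a+t_uu)=t_u$.

Suppose that $x_0=a+(t+s)u$, with $s\ge0$, satisfies
$$|x_0-a|+|x_0-b|<2t-2\zeta. \tag{9}$$
Put $x=a+(t_u+s)u$. Then $t_u-s\le f(x)\le t_u+s=|x-a|$, while
$$|x-b|\le|x_0-b|+t_u-t<t_u-s-2\zeta .$$
So $x\in F$.

The map $x_0\mapsto x$ is an outward translation on each ray from $a$. Integrating in polar coordinates, the area of $F$ is at least the area of the part of the ellipse (9) outside $B(a,t)$.

Up to an area error $O(\theta)$, we may use the ellipse with foci $a,b$ and major axis $2t$. The circle $|x-a|=t$ passes through the ends of its minor axis. The part outside this circle is therefore a half-ellipse with a circular segment removed, and
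$$\operatorname{area}F\ge g(\varepsilon)t^2-O(\theta),\qquad g(u)=\frac\pi2\sqrt{1-u^2}-\operatorname{seg}(u).$$

The derivative
$$g'(u)=2\sqrt{1-u^2}-\frac{\pi u}{2\sqrt{1-u^2}}$$
is decreasing, so $g$ is concave. Also $g(0)=0$, $g(0.46)>0.71$ and $g(0.84)>0.73$. Hence:

- on $[0,0.46]$, we have $g(u)\ge1.54u$ and $\pi u^2\le1.45u$;
- on $[0.46,0.84]$, we have $g(u)\ge0.71$, while $\pi(0.46)^2<0.665$.

In both cases, (8) gives
$$\operatorname{area}F-A\ \ge\ 0.05\,\varepsilon t^2-O(\theta)\ \ge\ 0.025\,\rho\rho_0-O(\theta)\ \ge\ 2.4\,\sigma. \tag{10}$$

**Step 3: the modification.** Every location $x$ in a pixel meeting $F$ satisfies $f(x)>|x-b|$. By (6), these pixels lie in $W$ and contain no point of $Z_0$. None of them contains $a$, because $F$ is at distance at least $t$ from $a$.

Form $Z$ from $Z_0\cup\{a\}$ by putting $\lfloor\nu\rfloor$ points in each pixel meeting $F$. Deleting $K\setminus\{a\}$ from $Z_*$ raises the cost by at most $A+o(1)$. Filling the pixels lowers it by at least $\operatorname{area}F-o(1)$. By (10), $I(Z)\le1-\sigma$.

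The point $a$ is alone in its pixel. Furthermore, $f_Z(x)\le f(x)\le|x-a|$ on $Z_0$, on $F$, and outside $W$. Lemma 8 gives a source. ∎

### 4.5 Proof of Proposition 6(c)

Here $K=X\cup Y$, where $X$ and $Y$ are disjoint and nonempty, and neither has an edge to the rest of $\Pi\setminus S$. We find an empty region as in [6].

Let $a$ be a rightmost point of $K$, say $a\in X$, and put $z(t)=a+(t,0)$. Note that $\xi\le\rho/10$. The disc $B(z(\rho/2),\xi)$ misses $\Pi\setminus S$, since a point there would be adjacent to $a$ and to its right.

Let $t_0$ be the least $t\in[\rho/2,R]$ for which $B(z(t),\xi)$ meets $\Pi\setminus S$, with $t_0=R$ if there is none. The open disc $O$ of radius $\xi$ about $z=z(t_0)$ misses $\Pi\setminus S$.

We have $r(z)\le t_0+2\xi$. This is clear if $t_0=R$. Otherwise $B(z,\xi)$ contains some $v\in\Pi\setminus(S\cup K)$, and $r(v)<|v-a|\le t_0+\xi$.

Each $y\in Y$ has $|a-y|>r(y)$ and lies no further right than $a$. Hence
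$$|z-y|\ge\sqrt{t_0^2+r(y)^2}\ge\max(t_0,r(y))+5\xi .$$
Form $Z$ from $Z_*$ by putting $\lfloor\nu\rfloor$ points in each pixel inside $O$. Then $I(Z)\le1+\sigma-3\xi^2\le1-\sigma$, and
$$|v-y|>\max(r(v),r(y))\qquad(y\in Y,\ v\in Z\setminus Y). \tag{11}$$

Take $P'$ from Lemma 8. By (5), $r_{P'}\le r-4\zeta$ within distance $3R$ of $Y$. Let $Y'$ consist of the points of $P'$ in pixels meeting $Y$. Both $Y'$ and $P'\setminus Y'$ are nonempty. Take $y'\in Y'$ and $v'\in P'\setminus Y'$.

If $|y'-v'|\le2R$, these points share pixels with some $y\in Y$ and $v\in Z\setminus Y$ respectively. By (11),
$$|y'-v'|>\max(r(y'),r(v'))-3\zeta>\max(r_{P'}(y'),r_{P'}(v')).$$

If $|y'-v'|>2R$, let $x$ be the point of the segment $y'v'$ at distance $2R$ from $y'$. Then $r_{P'}(y')\le R$, and
$$r_{P'}(v')\le r_{P'}(x)+|x-v'|\le|y'-v'|-R.$$

In neither case are $y'$ and $v'$ adjacent. Since $P'$ is a translate of $P$, the graph $G_k$ is disconnected. ∎

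## 5. The sea and the Hamilton cycles

### 5.1 The sea

We assume (R1). Distances between tiles are now measured in $\ell_\infty$ grid steps. Put
$$J=\lceil R/\delta\rceil+1,\qquad U=\delta^{-2},\qquad \ell=(U+1)(4U+2J+1).$$
Every arc joins tiles at most $J$ steps apart. In this section *bounded* means bounded in terms of $J$ and $U$ only. Let $m$ be a sufficiently large constant depending on $J$ and $U$. Quantities written $O(1)$ may depend on $m$.

A tile is *full* if it has at least $2m(2J+1)^2$ points, and *thin* otherwise. Tiles are independently thin with probability $n^{-\delta^2+o(1)}$. So whp no tile has more than $U$ thin tiles within $\ell$ steps, and no thin tile is within $20J+2U$ steps of a corner. Assume this.

A *block* is a $(2U+1)\times(2U+1)$ square of tiles. A *lane* is a row or column of a block consisting entirely of full tiles. Let $\mathcal L$ be the set of tiles lying in lanes.

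Every block has both horizontal and vertical lanes, and these cross. Two blocks differing by a one-step shift share $2U$ rows or columns, so they share a lane. Thus any two tiles of $\mathcal L$ are joined by a path of side-adjacent tiles in $\mathcal L$. If they are a bounded distance apart, the path can be taken to have bounded length.

Link two tiles outside $\mathcal L$ if they are at most $2J$ steps apart, and call the resulting components *patches*. Each tile of a patch is within $2U$ steps of a thin tile. In particular, patches are at Euclidean distance at least $10R$ from the corners.

Every patch has diameter at most $\ell$. Otherwise, following a chain of links from some tile $Q_0$, we could choose tiles $Q_0,\dots,Q_U$ in the patch with
$$0\le\operatorname{dist}(Q_0,Q_i)-i(4U+2J+1)\le2J.$$
Their nearby thin tiles would be distinct and all within $\ell$ steps of $Q_0$, a contradiction.

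Now consider either $D_k$, or $G_k$ with each edge directed both ways. Define a digraph $H$ on the full tiles by putting $Q\to Q'$ if there are $m$ vertex-disjoint arcs from $Q$ to $Q'$. Side-adjacent full tiles are joined both ways. Hence $\mathcal L$ lies in one strong component of $H$, which we call the *sea*. A *sea vertex* is a vertex in a sea tile.

Every other strong component lies within one patch. A shortest path from a sea tile to $\mathcal L$, or from $\mathcal L$ to a sea tile, lies within one patch apart from its end in $\mathcal L$. Consequently:

**(P)** Two tiles at bounded distance in the same strong component of $H$ are joined, in each direction, by a path of bounded length in that component.

For each patch we define a vertex set $S_0$. It contains all vertices in the thin tiles of the patch. Also, consider each ordered pair $(Q,Q')$ of distinct full tiles within $J$ steps, at least one of them in the patch, that is not an arc of $H$. By König's theorem, fewer than $m$ vertices of $Q\cup Q'$ cover all arcs from $Q$ to $Q'$. Add these vertices to $S_0$. Then:

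**(S)** $|S_0|=O(1)$, and every full tile has a vertex outside $S_0$. After $S_0$ is deleted, every arc with an end in the patch either lies within a tile or follows an arc of $H$.

We assume the conclusions of Lemma 5(b) and Proposition 6, with $C$ large in terms of $m$, $J$ and $U$.

### 5.2 Gluing

Let $\mathcal T$ be a union of strong components of $H$ that includes the sea. A *detour* for a patch is a directed path of vertices with the following properties. Its two distinct ends lie in tiles of $\mathcal T$ within $J$ steps of the patch, and its other vertices lie outside the tiles of $\mathcal T$.

**Lemma 9.** *Suppose we have vertex-disjoint detours, boundedly many for each patch. Suppose that each non-sea component in $\mathcal T$ has one detour from the sea and one to the sea, both for the same patch, and that all other detours start and end in the sea.*

*Then there is a directed cycle through exactly the vertices in the tiles of $\mathcal T$ and on the detours. In each tile of $\mathcal T$, all but boundedly many vertices are visited consecutively, in any order we choose.*

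*Proof.* Regard each detour as an arc between tiles. Using (P), complete each of the following to a closed walk of bounded length by adding arcs of $H$:

- each arc of $H$ inside a strong component in $\mathcal T$;
- each detour from the sea to the sea;
- the pair of detours of each non-sea component in $\mathcal T$.

The union of these walks, with multiplicities, is a connected multidigraph on $\mathcal T$. Each in-degree equals the corresponding out-degree, all degrees are bounded, and each detour occurs once.

Replace each copy of an arc of $H$ by an actual arc between its two tiles. Since $m$ is large, we can choose these greedily to be vertex-disjoint from each other and from the detours.

Now follow an Euler tour. Each tile spans a complete digraph, so at each visit we can pass from the entry vertex to the exit vertex. At one visit to each tile, pass through all its unused vertices on the way. ∎

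### 5.3 Constructing the detours

**The directed graph.** Suppose $D_k$ has no source.

Every full tile has a path in $H$ to the sea. Otherwise, the tiles reachable from it would avoid $\mathcal L$ and so lie in one patch. By (S), their vertices outside $S_0$ would form a nonempty out-closed set in $D_k-S_0$, contrary to Proposition 6(a). It follows that no arc of $H$ leaves the sea.

Fix a patch, and let $V$ be its set of non-sea vertices. Every in-neighbour or out-neighbour of a vertex of $V$ is either in $V$ or a sea vertex. Define
$$K=(V\setminus S_0)\ \cup\ \{y\in V\cap S_0:\ y\text{ has fewer than }m\text{ in-neighbours in the sea}\}.$$
Let $S$ consist of $S_0\setminus K$ and all sea in-neighbours of $K\cap S_0$. Then $|S|=O(1)$.

We claim that $K$ is in-closed in $D_k-S$. Consider an arc $x\to y$ with $y\in K$ and $x\notin K$.

- If $x\in V$, then $x\in S_0\setminus K$.
- If $x$ is a sea vertex and $y\in S_0$, then $x\in S$ by definition.
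- If $x$ is a sea vertex and $y\notin S_0$, then $x\in S_0$ by (S), since no arc of $H$ leaves the sea.

This proves the claim. By Proposition 6(b), $K$ is empty or has diameter less than $\rho_0$.

Thus $K$ spans a complete digraph, and $|V|\le0.1\lambda+O(1)$. Every vertex of $V$ therefore has at least $0.1\lambda$ out-neighbours in the sea. Every vertex of $V\setminus K$ has at least $m$ in-neighbours in the sea. If $K$ is nonempty, Lemma 5(b) provides an arc $x\to y$ of $D_k$ with $x\notin K$ and $y\in K$.

Cover $V\setminus K$ by one directed path for each tile that it meets. If $K$ is nonempty, cover it by a path starting at $y$, and treat $x$ as follows.

- If $x\in V$, put $x$ last on the path of its tile, and concatenate that path with the path through $K$.
- If $x$ is a sea vertex, prefix it to the path through $K$.

There are at most $(\ell+1)^2+1$ paths. Prefix distinct unused sea in-neighbours to all paths that do not yet start in the sea. Then append distinct unused sea out-neighbours to all the paths. The degree bounds above allow both choices to be made greedily.

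We obtain disjoint detours covering $V$. Detours for different patches are disjoint because patches are more than $2J$ steps apart. Lemma 9, with $\mathcal T$ the sea, gives a directed Hamilton cycle.

**The undirected graph.** Suppose $G_k$ is 2-connected. Now $H$ is symmetric. Call its non-sea components *islands*.

A patch contains at most one island. Otherwise, by (S), $G_k-S_0$ would have two components within that patch, contrary to Proposition 6(c).

For each island, Menger's theorem gives two vertex-disjoint paths from its vertices to the sea vertices, with interiors avoiding both sets. The interior vertices lie outside $\mathcal L$, hence in the island's patch, hence in thin tiles. Direct one path towards the island and the other away from it. Paths for different patches are disjoint.

Apply Lemma 9 with $\mathcal T$ the set of all full tiles. The resulting cycle misses only vertices in thin tiles.

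Each missing vertex has at least $k$ neighbours, of which only $O(1)$ are in thin tiles. It therefore has $\Omega(\lambda)$ neighbours in a single full tile, and we assign it to that tile. Each tile is assigned $O(1)$ vertices. For these vertices, choose disjoint pairs of their neighbours among the freely ordered vertices of the tile. Make each pair consecutive on the cycle, and insert the missing vertex between them. This gives a Hamilton cycle.

### 5.4 Proof of Theorems 1 and 2

A Hamiltonian digraph is strongly connected, a strongly connected digraph on at least two vertices has no source, and a Hamiltonian graph is 2-connected. Section 5.3 therefore proves the equivalences in both theorems, whp, for all $k$ between $k_-=\lceil0.3\lambda\rceil$ and $k_+=\lfloor\lambda\rfloor$.

By the bounds from [2] quoted in the introduction, whp $G_{k_-}$ is disconnected and $D_{k_+}$ is strongly connected. By the equivalences just proved, all the properties in the two theorems fail at $k_-$. They all hold at $k_+$, since a directed Hamilton cycle is also an undirected one. The properties are monotone in $k$, so the equivalences hold for every $k$.

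Finally, Lemma 5(a) gives the formula $e^{-\mu_k}+o(1)$ for $k_-\le k\le k_+$. In particular $\mu_{k_-}\to\infty$ and $\mu_{k_+}\to0$. Since $\mu_k$ is nonincreasing in $k$, the formula holds uniformly over all $k$. ∎
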